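# Efficiency Bounds for Distributed Greedy Submodular Maximization: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract—** In the distributed greedy algorithm for submodular maximization, agents choose in turn, and each sees the choices of only some of its predecessors. Grimsman, Ali, Hespanha and Marden state that the worst-case efficiency lies between $1/(\alpha^*+1)$ and $1/\alpha^*$, where $\alpha^*$ is the fractional independence number of the information graph. We prove the lower bound in full from two short inequalities, without linear programming duality. The upper bound is false: it fails on a graph with 15 nodes, and on larger graphs by an unbounded factor. It holds with the independence number in place of $\alpha^*$, and both bounds hold for a parameter that accounts for edge directions. We also give a short, self-contained proof of the same authors' theorem on the best graphs with a given number of edges.

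## I. Introduction

Objectives with diminishing returns arise in information gathering [2], the spread of influence [3], and many problems of decision and control [4]. They are modeled by submodular functions. Under a matroid constraint, the best approximation ratio attainable in polynomial time is $1-1/e$, unless P = NP [5], [6]. The greedy algorithm attains $1/2$ [7], and it suits multiagent systems because agents can run it by choosing one after another.

That guarantee assumes that every agent sees all earlier choices. Gharesifard and Smith [8] dropped this assumption, recorded who sees whom in an acyclic graph $G$, and bounded the worst-case efficiency $\gamma(G)$ through clique and chromatic numbers. The main theorem of Grimsman, Ali, Hespanha and Marden [1, Theorem 1] asserts that

$$
\frac{1}{\alpha^*(G)}\ \ge\ \gamma(G)\ \ge\ \frac{1}{\alpha^*(G)+1}. \tag{1}
$$

Their second theorem identifies the most efficient graphs under a budget on edges. Later work extends the lower bound to non-submodular objectives [9], studies related games [10], and finds worst-case functions by linear programming [11].

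This paper is closest to [1] and [9]. The proof of the lower bound in [1] assigns a multiplier to every clique, rewrites a sum one clique at a time, reaches the fractional clique cover number, and applies strong duality. The proof in [9] shortens the rewriting but keeps the multipliers and the cover number. Both inequalities that we use occur inside those proofs. Our observation is that one of them already makes the agents' normalized gains a feasible point of the program defining $\alpha^*$, so the remaining steps can be dropped.

**We do not prove (1) as published, because its left inequality is false.** We know of no earlier report of this. The contributions are as follows:

1. Theorem 1 proves the right inequality of (1) for every graph, and the left one with the independence number $\alpha$ in place of $\alpha^*$.
2. Theorem 2 disproves the left inequality of (1), even up to a constant factor.
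3. Theorem 3 restores both inequalities, with $\alpha^*$ replaced by a parameter $\sigma$ satisfying $\alpha\le\sigma\le\alpha^*$.
4. Theorem 4 is [1, Theorem 2] at full strength. One edge count replaces the appeal to Turán's theorem and the four-case calculation in [1].

No proof below relies on a cited result.

## II. Model

Let $S$ be a finite set. For $f:2^S\to\mathbb R_{\ge0}$ and $Y,A\subseteq S$, write $\Delta(Y\mid A)=f(Y\cup A)-f(A)$. As in [1], we call $f$ *submodular* when it has three properties:

- *Normalized:* $f(\emptyset)=0$.
- *Monotone:* $f(A)\le f(B)$ for $A\subseteq B$.
- *Diminishing returns:* $\Delta(\{s\}\mid A)\ge\Delta(\{s\}\mid B)$ for $A\subseteq B$ and $s\notin B$.

By monotonicity, the last inequality also holds for $s\in B$. Adding the elements of a set $Y$ one at a time therefore gives

$$
\Delta(Y\mid A)\ge\Delta(Y\mid B)\qquad\text{whenever }A\subseteq B. \tag{2}
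$$

The agents are $V=\{1,\dots,n\}$. Agent $i$ picks an action $x_i$ from a nonempty family $X_i\subseteq2^S$. For a profile $x\in X=X_1\times\dots\times X_n$ and $A\subseteq V$, put $x_A=\bigcup_{i\in A}x_i$ and $f(x)=f(x_V)$. A profile maximizing $f$ is denoted $x^{\rm opt}$, and we assume $f(x^{\rm opt})>0$.

## III. The Greedy Algorithm

Let $\mathcal G$ be the class of directed graphs $G=(V,E)$ in which every edge $(j,i)$ has $j<i$. Agent $i$ observes its in-neighbors $\mathcal N_i=\{j:(j,i)\in E\}$. A profile $x$ is a *greedy outcome* if

$$
x_i\in\arg\max_{y\in X_i}\Delta(y\mid x_{\mathcal N_i})\qquad\text{for all }i. \tag{3}
$$

The *efficiency* $\gamma(G)$ is the infimum of $f(x)/f(x^{\rm opt})$ over all submodular $f$, all $X$, and all greedy outcomes $x$. Ties are thus broken in the worst way, as in [1].

## IV. Efficiency Bounds

### A. Preliminaries

Two nodes are *neighbors* if an edge joins them in either direction. A *clique* is a set of pairwise neighbors, and an *independent set* contains no two neighbors. The largest size of an independent set is $\alpha(G)$. The *fractional independence number* is

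$$
\alpha^*(G)=\max\Big\{\sum_i z_i\ :\ z\ge0,\ \ \sum_{i\in C}z_i\le1\text{ for every clique }C\Big\}. \tag{4}
$$

We also use one parameter that depends on edge directions. It plays no part in Theorem 1. For a submodular function $g$ on $V$, let $d_i(g)=g(\mathcal N_i\cup\{i\})-g(\mathcal N_i)$, and define

$$
\sigma(G)=\max\Big\{\sum_i d_i(g)\ :\ g\text{ submodular},\ g(V)\le1\Big\}. \tag{5}
$$

This is a bounded linear program in the values of $g$, so the maximum exists. Treating function values as variables follows [11] and, in index coding, [12].

### B. Results

**Theorem 1.** *Every $G\in\mathcal G$ satisfies*

$$
\frac1{\alpha(G)}\ \ge\ \gamma(G)\ \ge\ \frac1{\alpha^*(G)+1}.
$$

This is exactly (1) whenever $\alpha(G)=\alpha^*(G)$. In general, the change to the upper bound cannot be undone.

**Theorem 2.**

*(a) There is a graph $G\in\mathcal G$ on 15 nodes with $\gamma(G)\ge1/7>2/15=1/\alpha^*(G)$.*

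*(b) For each $k\ge1$ there are $P_k,Q_k\in\mathcal G$ with isomorphic underlying undirected graphs such that $\alpha^*(P_k)\ge(5/2)^k$ and*

$$
\gamma(P_k)\ge\frac1{2^k+1},\qquad \gamma(Q_k)\le\Big(\frac25\Big)^k .
$$

By (b), the product $\gamma(G)\alpha^*(G)$ is unbounded. Moreover, no parameter of the undirected graph determines $\gamma$ to within a constant factor. A statement of the form (1) must therefore use the directions, as the next one does.

**Theorem 3.** *Every $G\in\mathcal G$ satisfies $\alpha(G)\le\sigma(G)\le\alpha^*(G)$ and*

$$
\frac1{\sigma(G)}\ \ge\ \gamma(G)\ \ge\ \frac1{\sigma(G)+1}.
$$

The proofs are in Sections IV-D to IV-F, except for that of Theorem 2(b), which is in the Appendix. Each lower bound comes from estimating the total gain that the agents believe they contribute. Each upper bound comes from an instance in which every agent is indifferent among its actions.

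### C. Examples

**Example 1.** Both bounds in Theorem 1 are attained. If $G$ has no edges, every greedy outcome satisfies $f(x^{\rm opt})\le\sum_if(x_i^{\rm opt})\le\sum_if(x_i)\le nf(x)$, so $\gamma(G)=1/n=1/\alpha(G)$. If $G$ is complete and $n\ge2$, then $\alpha^*(G)=1$, and Lemma 1 below gives $\gamma(G)=1/2$.

**Example 2.** Let $P$ be the graph on five nodes with

$$
\mathcal N_1=\mathcal N_3=\emptyset,\qquad \mathcal N_2=\{1\},\qquad \mathcal N_4=\{1,3\},\qquad \mathcal N_5=\{2,3\}.
$$

Its underlying graph is the cycle $1,2,5,3,4$. The vector $z\equiv1/2$ is feasible in (4), and adding the five edge constraints shows that it is optimal. Hence $\alpha^*(P)=5/2$.

This graph shows where the argument for the upper bound in [1] fails. That argument needs a submodular $g$ with $g(V)\le1$ and $d_i(g)=z_i$, and asserts that the clique constraints on $z$ suffice. Its candidate is $g(A)=\min\{1,\sum_{i\in A}z_i\}$, where we read the printed maximum as a minimum, as normalization requires. For $z_i>0$, this gives $d_i(g)=z_i$ only if $z_i+\sum_{j\in\mathcal N_i}z_j\le1$. But $\mathcal N_i$ need not be a clique, and at node 4 of $P$ the sum is $3/2$.

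### D. Proof for Theorem 1

Let $x$ be a greedy outcome, and let $d_i=\Delta(x_i\mid x_{\mathcal N_i})\ge0$. Add the optimal actions to $x_V$ one at a time. By (2), the $i$th adds at most $\Delta(x_i^{\rm opt}\mid x_{\mathcal N_i})$, which is at most $d_i$ by (3). Hence

$$
f(x^{\rm opt})\le f(x_V\cup x_V^{\rm opt})\le f(x)+\sum_i d_i. \tag{6}
$$

In a clique $C$, each agent observes all earlier members. By (2) and telescoping,

$$
\sum_{i\in C}d_i\le\sum_{i\in C}\Delta\big(x_i\mid x_{\{j\in C:\,j<i\}}\big)=f(x_C)\le f(x). \tag{7}
$$

Here $f(x)>0$, since otherwise every $d_i$ vanishes and (6) gives $f(x^{\rm opt})=0$. So (7) says that $z=d/f(x)$ is feasible in (4). Thus $\sum_id_i\le\alpha^*(G)f(x)$, and (6) gives the lower bound.

For the upper bound we use the integral case of the construction in [1]. Let $J$ be a nonempty independent set, $S=\{t\}\cup\{t_j:j\in J\}$, and $f(A)=|A|$. Each $j\in J$ chooses between $\{t\}$ and $\{t_j\}$, and all other agents have only the action $\emptyset$. Members of $J$ observe only empty actions, so all of them may choose $\{t\}$. This greedy outcome has value 1, and the optimum is $|J|$. Take $|J|=\alpha(G)$. ∎

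### E. Proof for Theorem 2(a)

We first show that on $P$, any submodular $f$ and any sets $x_1,\dots,x_5$ satisfy

$$
\sum_{i=1}^5\Delta(x_i\mid x_{\mathcal N_i})\le2f(x_1\cup\dots\cup x_5). \tag{8}
$$

Write $f_{13}$ for $f(x_1\cup x_3)$, and so on. The left side equals

$$
f_{12}+f_3+(f_{134}-f_{13})+(f_{235}-f_{23}).
$$

By (2) and monotonicity, $f_{13}+f_{23}\ge f_{123}+f_3\ge f_{12}+f_3$. The left side is therefore at most $f_{134}+f_{235}$, which proves (8).

Let $G$ consist of three disjoint copies of $P$, so that $\alpha^*(G)=15/2$. For any greedy outcome, (8) bounds the sum of the $d_i$ in each copy by $2f(x)$. Then (6) gives $f(x^{\rm opt})\le7f(x)$. ∎

This estimate covers every greedy outcome, so no other rule for breaking ties can rescue (1).

### F. Proof for Theorem 3

For a maximum independent set $J$, the function $g(A)=\min\{1,|A\cap J|\}$ has $d_j(g)=1$ for $j\in J$. Hence $\sigma\ge\alpha$. Inequality (7) does not use the greedy rule. Applied with $f=g$ and $x_i=\{i\}$, it shows that $(d_i(g))_i$ is feasible in (4) whenever $g$ is feasible in (5). Hence $\sigma\le\alpha^*$.

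For a greedy outcome $x$, the function $g(A)=f(x_A)/f(x)$ is feasible in (5) by (2), and $d_i(g)=d_i/f(x)$. So (6) gives $f(x^{\rm opt})\le(1+\sigma)f(x)$.

For the upper bound, let $g$ attain (5). As in [1], give agent $i$ two private actions $\{u_i\}$ and $\{v_i\}$. Define the submodular function

$$
f(A)=g(\{i:u_i\in A\})+\sum_{i:\,v_i\in A}d_i(g).
$$

If every $j\in\mathcal N_i$ has chosen $\{u_j\}$, both actions of agent $i$ have marginal value $d_i(g)$. So choosing all the $u_i$ is a greedy outcome, of value at most 1. Choosing all the $v_i$ has value $\sigma$. ∎

## V. Optimal Structures

We now find the most efficient graphs with $n$ nodes and at most $m$ edges.

### A. Preliminaries

The *complement Turán graph* $\overline{T(n,r)}$ consists of $r$ disjoint cliques whose sizes differ by at most one. It can be built by dealing the nodes to the cliques in rotation. The node dealt in position $p=0,\dots,n-1$ joins $\lfloor p/r\rfloor$ earlier nodes, so the number of edges is

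$$
M(n,r)=\sum_{p=0}^{n-1}\lfloor p/r\rfloor. \tag{9}
$$

Let $\hat T(n,m)$ be $\overline{T(n,r)}$ for the least $r$ with $M(n,r)\le m$.

### B. Result

**Theorem 4** ([1, Theorem 2])**.** *Let $0\le m\le\binom n2$. Among graphs in $\mathcal G$ with $n$ nodes and at most $m$ edges, $\gamma$ is maximized by $\hat T(n,m)$ if $m\ne\binom n2-1$. If $m=\binom n2-1$, it is maximized by the complete graph with the edge $(n-1,n)$ removed.*

### C. The Sibling Property

In [1], a graph has the *Sibling Property* if an edge leaves one of its maximum independent sets. The next lemma is the upper bound of [1, Corollary 1], stated for any independent set. The instance in [1] forces agent $w$ to take the shared target, which destroys the ties if a member of $J$ observes $w$. We avoid this by letting $w$ abstain.

**Lemma 1.** *If $J$ is independent and $(j,w)\in E$ for some $j\in J$, then $\gamma(G)\le1/(|J|+1)$.*

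*Proof.* In the instance of Section IV-D, give $w$ the extra action $\{t\}$. The optimum becomes $|J|+1$. The profile of value 1 is still greedy, because $w$ sees that $j$ has taken $t$ and may keep the action $\emptyset$. ∎

In particular, the graph of Theorem 2(a) has efficiency exactly $1/7$. Also, (6), (8) and Lemma 1 give $\gamma(P)=1/3$. This lies strictly between the two sides of (1), which answers a question in the conclusion of [1].

### D. Proof for Theorem 4

The count below adapts a standard proof of Turán's theorem [15]. The observation about two neighbors comes from [1, Lemma 1].

**Lemma 2.** *Let $1\le s\le n-2$ and $\gamma(G)>1/(s+2)$. Then $|E|\ge M(n,s)-1$. If $s\ge2$, then $|E|\ge M(n,s)$.*

*Proof.* By Theorem 1, independent sets have at most $s+1$ nodes. By Lemma 1, no edge leaves an independent set with $s+1$ nodes.

Partition $V$ into classes $J_1,J_2,\dots$, each a largest independent set among the nodes not yet used. Every node then has a neighbor in each earlier class. List the nodes class by class in positions $p=0,\dots,n-1$. Let $e_p$ count the neighbors that the node in position $p$ has in earlier classes, so that $|E|=\sum_pe_p$.

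If $|J_1|\le s$, every class has at most $s$ nodes. Then $e_p\ge\lfloor p/s\rfloor$, and (9) gives $|E|\ge M(n,s)$.

Suppose that $|J_1|=s+1$. No edge leaves $J_1$, so every node $w\notin J_1$ sends an edge into $J_1$. Hence $w$ lies in no independent set of size $s+1$. It follows that all later classes have at most $s$ nodes. It also follows that $w$ has at least two neighbors in $J_1$, since otherwise $w$ could replace its only neighbor there. Therefore

$$
e_p\ge2+\Big\lfloor\frac{p-s-1}{s}\Big\rfloor=\lceil p/s\rceil\qquad\text{for }p\ge s+1.
$$

Comparing with (9) term by term, only $p=s$ falls short, and only by one. If $s\ge2$, the term $p=s+1$ makes up the difference. ∎

We now prove the theorem. For $m=0$ there is only one graph, so let $m\ge1$. Then $\hat T(n,m)$ consists of $r\le n-1$ cliques, because $M(n,n-1)=1$. Adding their constraints in (4) gives $\alpha^*\le r$, so $\gamma(\hat T(n,m))\ge1/(r+1)$ by Theorem 1.

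Suppose first that $m\le\binom n2-2$, so that $r\ge2$. Apply Lemma 2 with $s=r-1$. A graph with $\gamma>1/(r+1)$ has at least $M(n,r-1)>m$ edges if $r\ge3$, and at least $\binom n2-1>m$ edges if $r=2$. Thus $\hat T(n,m)$ is optimal.

For the two remaining values of $m$, note that every graph on $n\ge2$ nodes has $\gamma\le1/2$. This follows from Theorem 1 if there are no edges, and from Lemma 1 with $|J|=1$ otherwise. If $m=\binom n2$, then $r=1$ and $\hat T(n,m)$ attains $1/2$.

If $m=\binom n2-1$, we argue as in the appendix of [1]. Let $x$ be a greedy outcome for the complete graph without $(n-1,n)$, and put $Y=x_1\cup\dots\cup x_{n-2}$. Every observed action lies in $Y$, so the derivation of (6) works with $Y$ in place of $x_V$. Since $d_1+\dots+d_{n-2}=f(Y)$,

$$
f(x^{\rm opt})\le2f(Y)+d_{n-1}+d_n=f(Y\cup x_{n-1})+f(Y\cup x_n)\le2f(x).
$$

This graph therefore attains $1/2$ as well. ∎

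## VI. Conclusion

The guarantee $1/(\alpha^*+1)$ holds because the agents' normalized gains form a fractional independent set. The upper bound $1/\alpha^*$ fails because some fractional independent sets cannot arise as such gains. Restricting to those that can gives $\sigma$, which determines $1/\gamma$ to within one. The design conclusions of [1] are unaffected.

We leave open the smallest size of a counterexample to (1), the complexity of computing $\sigma$, and which graphs satisfy $\sigma=\alpha^*$.

## Appendix: Proof for Theorem 2(b)

Amplifying submodular inequalities by lexicographic products is an idea of Blasiak, Kleinberg and Lubetzky [13]. The tensor construction is the one behind Haemers' rank bound [14].

Let $Q$ be the five-cycle with edges $(1,2),(2,3),(3,4),(4,5),(1,5)$. For $H\in\{P,Q\}$, let $H_k$ have node set $V=\{1,\dots,5\}^k$ in lexicographic order. It has an edge $(u,v)$ exactly when $(u_\ell,v_\ell)$ is an edge of $H$ at the first coordinate $\ell$ where $u$ and $v$ differ. Then $H_k\in\mathcal G$. An isomorphism between the two undirected five-cycles, applied in every coordinate, identifies the undirected graphs of $P_k$ and $Q_k$.

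*The graph $P_k$.* We show by induction that $\sum_vd_v(g)\le2^kg(V)$ for every submodular $g$. The case $k=1$ is (8).

For $k>1$, let $B_i$ be the set of nodes with first coordinate $i$. Let $U_i$ be the union of the $B_j$ for which $(j,i)$ is an edge of $P$. Each $B_i$ induces a copy of $P_{k-1}$, and each of its nodes observes exactly $U_i$ outside that copy. The induction hypothesis, applied to the submodular function $A\mapsto g(A\cup U_i)-g(U_i)$ on $B_i$, gives

$$
\sum_{v\in B_i}d_v(g)\le2^{k-1}\big[g(B_i\cup U_i)-g(U_i)\big].
$$

By (8) with $f=g$ and $x_i=B_i$, the five brackets sum to at most $2g(V)$. This completes the induction. Thus $\sigma(P_k)\le2^k$, and Theorem 3 gives $\gamma(P_k)\ge1/(2^k+1)$.

*The graph $Q_k$.* Take the following vectors in $\mathbb R^2$.

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $a_i$ | $(1,0)$ | $(0,1)$ | $(1,1)$ | $(1,0)$ | $(0,1)$ |
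| $b_i$ | $(1,0)$ | $(0,1)$ | $(1,0)$ | $(1,-1)$ | $(0,1)$ |

They satisfy $\langle a_i,b_i\rangle=1$ for all $i$, and $\langle a_j,b_i\rangle=0$ for every edge $(j,i)$ of $Q$. For $v\in V$, put $a_v=a_{v_1}\otimes\dots\otimes a_{v_k}$, and define $b_v$ likewise. Then $\langle a_v,b_v\rangle=1$, while $\langle a_u,b_v\rangle=0$ for all $u\in\mathcal N_v$. So $a_v$ lies outside the span of $\{a_u:u\in\mathcal N_v\}$.

The submodular function $g(A)=2^{-k}\dim\operatorname{span}\{a_v:v\in A\}$ therefore has $g(V)\le1$ and $d_v(g)=2^{-k}$ at all $5^k$ nodes. Hence $\sigma(Q_k)\ge(5/2)^k$. Theorem 3 now gives $\gamma(Q_k)\le(2/5)^k$ and $\alpha^*(P_k)=\alpha^*(Q_k)\ge(5/2)^k$. ∎
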